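\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hc}{\ensuremath{\lambda^{hc}}}
\newcommand{\hs}{\ensuremath{\lambda^{hs}}}
\newcommand{\AU}[1]{\llbracket #1\rrbracket}
\newcommand{\bang}{\mathord{!}}
\newcommand{\imp}{\supset}
\newcommand{\tlet}{\operatorname{let}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tow}{\operatorname{Tow}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\qt}{\mathbf{t}}
\newcommand{\qd}{\mathbf{d}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\keep}[2]{\langle #1\mid #2\rangle}
\newcommand{\clock}{\mathsf{clock}}
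\newcommand{\tick}{\mathsf{tick}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\id}{\mathsf{id}}

\title{Exact Bounds for Audited Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Programs of the typed calculus \hc{} can inspect the history of their
own execution. Ricciotti and Cheney proved that they always terminate,
but gave no bound on the number of steps. We show that the longest
reduction from a well-typed term of size $n$ has length
$F_{\varepsilon_0}(\Theta(n))$, where $F$ is the fast-growing hierarchy.
We also give matching upper and lower bounds for every fragment obtained
by limiting the number of inspections and the level of their types. The
upper bounds hold for all reduction strategies, and the lower bounds are
attained by normal-order evaluation. It follows that strong
normalization of \hc{} cannot be proved in Peano arithmetic, even for
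programs with a single inspection.
\end{abstract}

\section{Introduction}

An audited program keeps a record of its execution, called a
\emph{trail}. If the program may read that record while it runs, then
profiling and history-based access control can be written in the language
itself. Bavera and Bonelli~\cite{BB} obtained a language of this kind from
justification logic~\cite{Art}. Its type $\AU{s}A$ classifies computations
of type $A$ that started from the code $s$, and its \emph{trail inspection}
operator performs structural recursion on the current trail.

Ricciotti and Cheney~\cite{RC} simplified this language to a calculus
\hc{} and proved it strongly normalizing. Their argument uses reducibility
candidates, and it does not say how long a reduction can be. Later work
studies how to perform the individual steps efficiently~\cite{RC2}. To our
knowledge no bound on their number has been given.

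Without inspections, the answer is a tower of
exponentials~\cite{Sch91,Bec}. Since \hc{} has no natural numbers and no
recursion other than inspection, one might expect a similar answer in
general. However, an inspection can be copied before it is executed, and
each copy then sees a trail that includes the work done by the earlier
copies. This is the diagonalization that drives the fast-growing hierarchy.

We determine how far this effect goes. Write $\omega_0(\alpha)=\alpha$,
$\omega_{k+1}(\alpha)=\omega^{\omega_k(\alpha)}$ and
$\omega_k=\omega_k(1)$, and let $\Tow(n)$ be a tower of $n$ twos. Our
contributions are the following.
\begin{itemize}
\item For terms of size $n$ with at most $j\ge1$ inspections, whose result
  types have level at most $k$, the longest reduction has length
  \[
    F_{j+2}(\Tow(\Theta(n)))\quad\text{if }k=0,
    \qquad
    F_{\omega_k(j)}(\Tow(\Theta(n)))\quad\text{if }k\ge1
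  \]
  (Theorem~\ref{thm:main}). One inspection of type $P\imp P$ already gives
  Ackermannian growth.
\item With no limit on $j$ the length is $F_{\omega_{k+1}}(\Theta(n))$, and
  for the whole calculus it is $F_{\varepsilon_0}(\Theta(n))$
  (Corollary~\ref{cor:all}). Hence termination is unprovable in
  $\mathrm{I}\Sigma_{k+1}$ and in Peano arithmetic respectively
  (Corollary~\ref{cor:pa}).
\end{itemize}
The proof does not use the normalization theorem of~\cite{RC}, and so
implies it. That theorem is proved after erasing the codes from the types.
To get the exact ordinals we keep them: the code in $\AU{s}A$ tells us in
advance what a variable bound to its contents can become.

Section~\ref{sec:calc} recalls the calculus and Section~\ref{sec:len}
establishes the bounds, with the longer proofs given in the appendix.
Section~\ref{sec:rel} describes the earlier techniques on which we build.

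\section{The audited calculus}\label{sec:calc}

We recall \hc{} from~\cite{RC}, in the detail that the proofs require.

\subsection{Syntax}

There are simple variables $a$ and audited variables $u$. Types and
\emph{codes} are given by
\begin{align*}
A,B&::=P\mid A\imp B\mid\AU{s}A,\\
r,s&::=a\mid u\mid\lambda a^A.s\mid s\,s'\mid\bang s\mid
       \tlet(u^A:=s,s')\mid\iota(\theta).
\end{align*}
\emph{Terms} $M,N$ have the same grammar, except that each bang $\bang_qM$
carries a trail $q$. Substitution avoids capture, and also acts on the
codes that occur in type annotations.

As far as inspection is concerned, a trail is a finite tree. Its
constructors $\psi$ are $\mathbf r$, $\bm\beta$, $\bm\beta_\Box$,
$\mathbf{ti}$, $\mathbf{trpl}_{[]}$ (nullary), $\mathbf{lam}$ (unary), and
$\qt$, $\mathbf{app}$, $\mathbf{let}$, $\mathbf{trpl}_{::}$ (binary). The
leaves carry further data, such as the redex that was contracted, which
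inspection cannot see. We write $|q|$ for the number of nodes of the tree.

The \emph{branches} $\theta$ of an inspection assign an expression to some
of the constructors and to an extra nullary symbol $\qd$, the default.
Recursion on a trail is defined by
\[
\psi(q_1,\dots,q_m)\theta=
\begin{cases}
\theta(\psi)\,(q_1\theta)\cdots(q_m\theta)&\text{if }\psi\in\dom\theta,\\
\theta(\qd)&\text{otherwise.}
\end{cases}
\]

\subsection{Type system}

Let $\cT^B(\psi)$ be $B$, $B\imp B$ or $B\imp B\imp B$, according to the
arity of $\psi$. Codes are typed as follows, with bound variables chosen
fresh.
\begin{gather*}
\frac{a:A\in\Gamma}{\Delta;\Gamma\vdash a:A}\qquad
\frac{u::A\in\Delta}{\Delta;\Gamma\vdash u:A}\qquad
\frac{\Delta;\Gamma,a:A\vdash s:B}
     {\Delta;\Gamma\vdash\lambda a^A.s:A\imp B}\qquad
\frac{\Delta;\cdot\vdash s:A}{\Delta;\Gamma\vdash\bang s:\AU{s}A}\\[1ex]
\frac{\Delta;\Gamma\vdash s:A\imp B\quad\Delta;\Gamma\vdash s':A}
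     {\Delta;\Gamma\vdash s\,s':B}\qquad
\frac{\Delta;\Gamma\vdash s:\AU{r}A\quad\Delta,u::A;\Gamma\vdash s':B}
     {\Delta;\Gamma\vdash\tlet(u^A:=s,s'):B[r/u]}\\[1ex]
\frac{\Delta;\cdot\vdash\theta(\psi):\cT^B(\psi)
      \ \text{ for all }\psi\in\dom\theta}
     {\Delta;\Gamma\vdash\iota(\theta):B}
\end{gather*}
Bangs and inspections thus have no free simple variables. The rules do not
require the code in an annotation $\AU{s}A$ to be well typed, and we shall
not assume that it is.

Terms are typed by the same rules, except for bangs, and each term has a
\emph{code}. If $M:A$ has code $s'$ and $q$ is a valid trail of type $A$
from $s$ to $s'$, then $\bang_qM$ has type $\AU{s}A$ and code $\bang s$.
Valid trails are generated from the contractions of well-typed redexes by
reflexivity, transitivity ($\qt$), and congruence with respect to every
constructor other than bang.

\subsection{Semantics}

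\emph{Erasing} a code or term removes its annotations and trails. Erased
terms reduce, in any context, by
\[
(\lambda a.M)N\to M[N/a],\qquad
\tlet(u:=\bang M,N)\to N[M/u],\qquad
\iota(\theta)\to q\theta,
\]
where $q$ is arbitrary. With the simple types obtained by replacing
$\AU{s}A$ by $\Box A$, this is the calculus \hs{} of~\cite{RC}.

Reduction in \hc{} is defined on terms of the form $\bang_qM$, and all our
starting terms have this form. It performs the same contractions, but an
inspection receives the trail of the nearest enclosing bang. Each
contraction replaces that trail $q$ by $\qt(q,q')$, where $q'$ has a leaf
naming the contraction and a bounded number of nodes for each constructor
between the bang and the redex. When $\tlet(u:=\bang_{q''}M,N)$ is
contracted, the trails also record the substitution. A copy of the syntax
tree of $N$, with $q''$ at the occurrences of $u$, is divided between $q'$
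and the trails of the bangs inside $N$.

\begin{lemma}\label{lem:basic}
Let $\#M$ count the term constructors and trail nodes of $M$, ignoring
annotations and the data in leaves.
\begin{enumerate}
\item A step from $M$ to $M'$ erases to one step, and
  $\#M'=O((\#M)^2)$.
\item If $M$ is well typed with code $s$, then $s$ is a well-typed code.
  After erasure, $s$ reduces to $M$ using only trails written in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each contraction makes $O(\#M)$ copies of objects of size at most
$\#M$ and adds $O(\#M)$ further nodes. (2) By induction on a valid trail,
its source is well typed and reduces to its target after erasure. An
induction on the typing of $M$ then gives both claims.
\end{proof}

\section{The length of reductions}\label{sec:len}

\subsection{Statement of the bounds}

We use the standard fundamental sequences on Cantor normal forms:
\[
(\alpha+\omega^{\delta+1})[x]=\alpha+\omega^\delta(x+1),\qquad
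(\alpha+\omega^\lambda)[x]=\alpha+\omega^{\lambda[x]},\qquad
\varepsilon_0[x]=\omega_{x+1},
\]
where $\lambda$ is a limit. The fast-growing and Hardy functions are
\begin{align*}
F_0(x)&=x+1,&F_{\alpha+1}(x)&=F_\alpha^{x+1}(x),&
F_\lambda(x)&=F_{\lambda[x]}(x),\\
H_0(x)&=x,&H_{\alpha+1}(x)&=H_\alpha(x+1),&
H_\lambda(x)&=H_{\lambda[x]}(x).
\end{align*}
In particular $F_2(x)=2^{x+1}(x+1)-1$ and $F_3(x)\ge\Tow(x)$. We need the
following standard facts below $\varepsilon_0$~\cite{SW,Schmitz}. These
functions are increasing, and $F_\delta=H_{\omega^\delta}$. If $\alpha$ is
a multiple of $\omega^\delta$, then
$H_{\alpha+\omega^\delta}=H_\alpha\circ F_\delta$. Finally,
\begin{equation}\label{eq:mono}
H_\beta(x)\le H_\alpha(x)\quad
\text{if $\beta\le\alpha$ and all coefficients of $\beta$ are at most $x$,}
\end{equation}
where the coefficients include, hereditarily, those of the exponents.

\begin{definition}[level and size]
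The \emph{level} of a type is given by $\lv(P)=\lv(\AU{s}A)=0$ and
$\lv(A\imp B)=\max(\lv(A)+1,\lv(B))$. The level of an expression is that
of its type. A term has \emph{size at most $n$} if it contains at most $n$
constructors of terms, codes and trails, wherever they occur, and each type
written in it or in its context has height at most $n$, ignoring codes.
\end{definition}

Let $\cA_{k,j}$ be the set of well-typed terms whose code contains at most
$j$ inspections, annotations included, and is typed using inspections of
level at most $k$. Let $L_{k,j}(n)$ be the supremum of the lengths of
reductions from terms of size at most $n$ in $\cA_{k,j}$. Put
\[
\gamma(0,j)=j+2,\qquad\gamma(k,j)=\omega_k(j)\quad(k\ge1).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\ge0$ and
$j,n\ge1$,
\[
L_{k,j}(n)\le F_{\gamma(k,j)}(\Tow(Cn)).
\]
If $n\ge C(k+j)$, then some term of size at most $n$ in $\cA_{k,j}$, with
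reflexive trails only, takes at least
$F_{\gamma(k,j)}(\Tow(\lfloor n/C\rfloor))$ steps under normal-order
(leftmost-outermost) evaluation.
\end{theorem}

All constants hidden by $O(\cdot)$ below are absolute.

\subsection{A calculus with choice}\label{sec:choice}

We first analyse a simply typed lambda calculus in which inspections are
replaced by constants. Its types $\kappa$ are built from one atom $o$. For
each $\kappa$ we fix a variable $\star_\kappa$ that is never bound or
substituted, and we call a term \emph{closed} if it has no free variables
other than these. The number of nodes of a term $t$ is $|t|$.

\begin{definition}[choice system]
A \emph{choice system with bounds $(k,j,d)$} is a set of typed constants of
level at most $k$. Each constant has a \emph{stratum} in $\{1,\dots,j\}$
and a set of \emph{instances}. An instance of $c$ is a closed term of the
same type, whose constants have smaller strata than $c$ and whose subterms
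have level at most $d$. The relation $\to_x$ is the compatible closure of
$\beta$-reduction and of the rules $c\to t$, for $t$ an instance of $c$
with $|t|\le x$.
\end{definition}

We shall assign decreasing ordinals to the terms of a reduction. To bound
its length, we must also control their coefficients. Define a norm on
Cantor normal forms by
$\nm{\omega^{\alpha_1}+\dots+\omega^{\alpha_m}}=\sum_i2^{\nm{\alpha_i}}$.
It bounds all coefficients, and it sends the natural sum $\oplus$ and the
natural product $\otimes$ to sum and product. Since
$3^{\omega\alpha+m}=\omega^\alpha3^m$, we also have
\[
3^{\alpha\oplus\beta}=3^\alpha\otimes3^\beta,\qquad
\nm{3^\alpha}\le3^{\nm\alpha}.
\]

\begin{definition}[weight]
A \emph{weight} is a pair $w=(\alpha,f)$, with $0<\alpha<\varepsilon_0$ and
$f:\mathbb N\to\mathbb N$, such that $\nm\alpha\le f(y)$ for all $y$. Sums,
products and $3^w$ are taken componentwise, using $\oplus$ and $\otimes$ on
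ordinals. A positive integer $m$ stands for $(m,y\mapsto m)$. We write
$(\alpha,f)\le_x(\beta,g)$ if $\alpha\le\beta$ and $f(y)\le g(y)$ for all
$y\ge x$. We write $<_x$ if, in addition, $\alpha<\beta$.
\end{definition}

These operations preserve weights and are monotone for each $\le_x$. Let
$E_k$ be the $k$-fold iterate of $z\mapsto3^z$, on numbers, ordinals or
weights.

\begin{definition}[weighted derivation]
The judgment $x\vdash^w_\rho t$, for $x,\rho\in\mathbb N$, is generated
inductively by the rules below. In each rule $w$ may be any weight with
$1+\sum_iw_i\le_xw$, where the $w_i$ are the weights named in the premises.
\begin{description}
\item[(var)] $x\vdash^w_\rho y$ for a variable $y$.
\item[(abs)] From $x\vdash^{w_1}_\rho t$ infer
  $x\vdash^w_\rho\lambda y.t$.
\item[(app)] From $x\vdash^{w_1}_\rho t$ and $x\vdash^{w_2}_\rho s$ infer
  $x\vdash^w_\rho t\,s$, provided that $t$ is a variable applied to zero or
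  more arguments, or that $\lv(t)\le\rho$.
\item[($\beta$)] From $x\vdash^{w_1}_\rho t[s/y]\,\vec r$ and
  $x\vdash^{w_2}_\rho s$ infer $x\vdash^w_\rho(\lambda y.t)\,s\,\vec r$.
\item[(ch)] From $\max(x,|t|)\vdash^{w_0}_\rho t\,\vec r$ for every
  instance $t$ of $c$, and $x\vdash^{w_i}_\rho r_i$ for $1\le i\le m$,
  infer $x\vdash^w_\rho c\,r_1\cdots r_m$. Here $w_0$ is common to all
  instances and is counted once.
\end{description}
\end{definition}

The index $x$ bounds the choices made so far. The judgment is invariant
under renaming of variables. An immediate induction shows that it is
preserved when $x$ or $\rho$ increases, or when $w$ increases in $\le_x$.

\begin{lemma}\label{lem:cut}\mbox{}
\begin{enumerate}
\item If $x\vdash^w_\rho t$, and $x\vdash^v_\rho s_i$ and
  $\lv(s_i)\le\rho$ for all $i$, then
  $x\vdash^{wv}_\rho t[\vec s/\vec y]$.
\item If $x\vdash^w_\rho t$ and $y$ is a fresh variable of suitable type,
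  then $x\vdash^{3w}_\rho t\,y$.
\item If $x\vdash^w_{\rho+1}t$, then $x\vdash^{3^w}_\rho t$.
\end{enumerate}
\end{lemma}

\begin{lemma}[descent]\label{lem:desc}
If $x\vdash^w_0t$ and $t\to_xt'$, then $x\vdash^{w'}_0t'$ for some
$w'<_xw$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:proofs}. Applying the first one
naively to an instance would cost $d$ exponentials per stratum. Because
constants are closed, we can instead spend those exponentials on a finite
number, so that each stratum costs only a factor $\omega$.

\begin{theorem}\label{thm:choice}
Let $t$ be a term of a choice system with bounds $(k,j,d)$, whose subterms
have level at most $d$. Suppose that $x_0\le x_1\le\cdots$, that
$t\to^*_{x_0}t_0$, and that $t_i\to^+_{x_i}t_{i+1}$ for each $i$. Then
there are ordinals $E_k(\omega^{j+1})>\alpha_0>\alpha_1>\cdots$, one for
each $t_i$, with
\[
\nm{\alpha_i}\le E_k\bigl(E_d(|t|)\,(E_d(x_i)+3)^j\bigr).
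\]
\end{theorem}
\begin{proof}
Let $\Omega=(\omega,y\mapsto E_d(y)+2)$ and $v_i=(\Omega+1)^i$. We prove by
induction on $i$ that, for all $x$,
\begin{equation}\label{eq:strata}
x\vdash_k^{E_d(|s|)v_i}s
\end{equation}
whenever the constants of $s$ have stratum at most $i$ and its subterms
have level at most $d$.

First, each such constant $c$ satisfies $x\vdash^{v_i}_kc$. Indeed, if $r$
is an instance of $c$, then $E_d(|r|)\le_{|r|}\Omega$, so the induction
hypothesis gives $\max(x,|r|)\vdash_k^{\Omega v_{i-1}}r$. Rule (ch) applies
because $1+\Omega v_{i-1}\le_xv_i$.

Now let $s^\circ$ be $s$ with its constants replaced by fresh variables.
Rules (var), (abs) and (app) give $x\vdash_d^{|s|}s^\circ$. By
Lemma~\ref{lem:cut}(3) we have $x\vdash_0^{E_d(|s|)}s^\circ$, and hence the
same judgment with $\rho=k$. The constants have level at most $k$, so
Lemma~\ref{lem:cut}(1) lets us put them back. This
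proves~\eqref{eq:strata}.

Applying Lemma~\ref{lem:cut}(3) another $k$ times gives $x_0\vdash_0^wt$,
where $w=(\alpha,f)=E_k(E_d(|t|)v_j)$ and $\alpha<E_k(\omega^{j+1})$. By
Lemma~\ref{lem:desc} there are weights $w_i=(\alpha_i,f_i)$ with
$x_i\vdash_0^{w_i}t_i$, $w_0\le_{x_0}w$ and $w_{i+1}<_{x_i}w_i$. Since the
$x_i$ do not decrease, $\nm{\alpha_i}\le f_i(x_i)\le f(x_i)$.
\end{proof}

The next lemma, also proved in Appendix~\ref{app:proofs}, converts such a
sequence into a numerical bound.

\begin{lemma}\label{lem:length}
Let $a,n\ge1$ and $\gamma\ge3$. Suppose that $\alpha_0>\dots>\alpha_L$,
that $\omega\alpha_0<\omega^\gamma$, and that
$\nm{\alpha_i}\le F_2^a(n+i)$ for all $i$. Then
$L\le F_\gamma(F_2^{3a+3}(n))$.
\end{lemma}

\subsection{Closing the branches}

An inspection of \hc{} is not closed, since its branches may mention
audited variables. But a variable $u$ bound to an expression of type
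$\AU{r}A$ can only be replaced by a reduct of $r$. We may therefore put $r$
in place of $u$ from the start, and let it catch up when the $\tlet$ is
contracted. Two points need care. The code $r$ may itself contain audited
variables, and it may be ill typed. We deal with the first by using closed
labels, and with the second by using empty types.

\begin{definition}[refined types]
A \emph{label} $\ell$ is a closed term of the choice calculus. Refined
types and their \emph{shapes} are given by
\[
\sigma,\tau::=0_\kappa\mid\sigma\imp\tau\mid\Box^\ell\tau,\qquad
0_\kappa^\flat=\kappa,\quad
(\sigma\imp\tau)^\flat=\sigma^\flat\imp\tau^\flat,\quad
(\Box^\ell\tau)^\flat=o,
\]
where $\ell$ has type $\tau^\flat$ in $\Box^\ell\tau$. Subtyping is the
least preorder such that $0_{\tau^\flat}\le\tau$, and such that
$\tau\le\tau'$ implies $(\sigma\imp\tau)\le(\sigma\imp\tau')$.
\end{definition}

Subtyping preserves shapes, and the types below a given type form a finite
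chain.

A \emph{labelled term} is an erased term with refined types on its binders,
and with labels on audited variables $u^\ell$, on bangs $\bang^\ell M$ and
on inspections $\iota^\eta(\theta)$. Here $\eta$ is a family of labels with
the same domain as $\theta$. It determines a constant $c_\eta$, whose
instances are the terms $q\eta$ for all trails $q$. Labels are carried
along unchanged by reduction.

Labelled terms are typed by the rules for variables, abstraction,
application and inspection of Section~\ref{sec:calc}, by subsumption, and
by the three rules below. An inspection $\iota^\eta(\theta)$ of type $\tau$
must have $c_\eta:\tau^\flat$, and a variable declared as $u^\ell::\sigma$
must have $\ell:\sigma^\flat$.
\begin{gather*}
\frac{\Delta;\cdot\vdash M:\tau}
     {\Delta;\Gamma\vdash\bang^\ell M:\Box^\ell\tau}\qquad
\frac{\Delta;\Gamma\vdash M:\Box^\ell\sigma\quad
      \Delta,u^\ell::\sigma;\Gamma\vdash N:\tau}
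     {\Delta;\Gamma\vdash\tlet(u^\ell:=M,N):\tau}\\[1ex]
\frac{\Delta;\Gamma\vdash M:0_o\quad
      \Delta,u^\ell::\sigma;\Gamma\vdash N:\tau}
     {\Delta;\Gamma\vdash\tlet(u^\ell:=M,N):0_{\tau^\flat}}
\end{gather*}

Write $\keep{t}{r_1,\dots,r_m}$ for $(\lambda z_1\dots z_m.t)\,r_1\cdots r_m$
with $\vec z$ fresh. The \emph{flattening} $M^\flat$ commutes with simple
variables, abstraction and application, and otherwise is given by
\begin{align*}
(u^\ell)^\flat&=\ell,&
(\bang^\ell M)^\flat&=\keep{\star_o}{M^\flat},\\
\tlet(u^\ell:=M,N)^\flat&=\keep{N^\flat}{M^\flat},&
\iota^\eta(\theta)^\flat&=\keep{c_\eta}{\theta^\flat},
\end{align*}
where $\theta^\flat$ lists the flattened branches. If $M:\tau$ then
$M^\flat:\tau^\flat$.

\begin{definition}[coherence]
A typable labelled term is \emph{$x$-coherent} if $\ell\to_x^*M^\flat$ for
each subterm $\bang^\ell M$, and $\eta(\psi)\to_x^*\theta(\psi)^\flat$ for
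each subterm $\iota^\eta(\theta)$ and each $\psi\in\dom\theta$.
\end{definition}

\begin{lemma}[simulation]\label{lem:sim}
Let $M$ be $x$-coherent and $M\to M'$. If the step is
$\iota^\eta(\theta)\to q\theta$, assume that $|q\eta|\le x$. Then $M'$ is
$x$-coherent and $M^\flat\to_x^+M'^\flat$.
\end{lemma}

\begin{lemma}[elaboration]\label{lem:elab}
Let $s$ be the code of a term in $\cA_{k,j}$ of size at most $n$. There is
a labelled term $S$, with the same erasure as $s$, that is $x$-coherent for
every $x$. Its constants belong to a choice system with bounds
$(\min(k,d),\min(j,d),d)$, where $d=O(n)$. The term $S^\flat$ and the
labels in $S$ have size $2^{O(n)}$, and their subterms have level at
most~$d$.
\end{lemma}

The term $S$ is constructed in Appendix~\ref{app:elab}, and both lemmas are
proved in Appendix~\ref{app:proofs}.

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
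Consider a reduction $M_0,\dots,M_L$, where $M_0\in\cA_{k,j}$ has size at
most $n$. Let $S$ be the elaboration of the code of $M_0$. By
Lemma~\ref{lem:basic}, the erasure of $S$ reduces to that of $M_0$ using
trails with $O(n)$ nodes, and the step from $M_i$ uses a trail with at most
$(O(n))^{2^i}$ nodes. Labels have size $2^{O(n)}$ and never change. So for
a suitable absolute constant $C_0$, Lemma~\ref{lem:sim} applies to these
steps with $x_i=2^{C_0n2^i}$. It yields
\[
S^\flat\to^*_{x_0}t_0\to^+_{x_0}t_1\to^+_{x_1}\cdots\to^+_{x_{L-1}}t_L.
\]
Theorem~\ref{thm:choice} now gives ordinals
$E_k(\omega^{j+1})>\alpha_0>\dots>\alpha_L$. All three bounds of the choice
system are $O(n)$, so $\nm{\alpha_i}\le F_2^a(n+i)$ for some $a=O(n)$.

We have $3^{\omega^{j+1}}=\omega^{\omega^j}$, and
$3^{\omega^\delta}=\omega^{\omega^\delta}$ for infinite $\delta$. Therefore
\[
\omega\cdot E_k(\omega^{j+1})=\omega^{\gamma(k,j)}
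\qquad(k\ge0,\ j\ge1).
\]
Lemma~\ref{lem:length} gives
$L\le F_{\gamma(k,j)}(F_2^{O(n)}(n))\le F_{\gamma(k,j)}(\Tow(O(n)))$.
\end{proof}

\subsection{The lower bound}

We work in the context $\star::P,\ p::P\imp P\imp P$, with the types
$P_0=P$ and $P_{i+1}=P_i\imp P_i$. Until the final construction, terms
contain no bang, no $\tlet$ and no free simple variable.

The \emph{age} of a trail $\qt(q,q')$ is one more than the age of $q$, and
all other trails have age $0$. Starting from a reflexive trail, the age
counts the steps taken directly inside the bang. A program can read it: if
\[
\clock(S,Z)=\iota(\theta),\qquad
\theta=\{(\lambda a\,b.S\,a)/\qt,\ Z/\qd\},
\]
then $q\theta\to_\beta^*S^x(Z)$ for every trail $q$ of age $x$.

\begin{definition}[run]
For $M:P$, the relation $(M,x)\Downarrow y$ is generated by these clauses:
\begin{itemize}
\item $(\star,x)\Downarrow x$;
\item $(p\,M\,N,x)\Downarrow z$ if $(M,x)\Downarrow y$ and
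  $(N,y)\Downarrow z$;
\item $((\lambda a.M)N\vec R,x)\Downarrow y$ if
  $(M[N/a]\vec R,x+1)\Downarrow y$;
\item $(\iota(\theta)\vec R,x)\Downarrow y$ if
  $((q\theta)\vec R,x+1)\Downarrow y$ for some $q$ of age $x$;
\item $(M,x)\Downarrow y$ if $(M,x+1)\Downarrow y$.
\end{itemize}
We say that $M$ \emph{realizes} $f$ if $(M,x)\Downarrow y$ always implies
$y\ge f(x)$.
\end{definition}

The first four clauses describe normal-order evaluation from time $x$ to
time $y$. The last allows the clock to idle, which gives the following
lemma (Appendix~\ref{app:proofs}).

\begin{lemma}\label{lem:exp}
If $M\to_\beta^*M'$ and $M'$ realizes $f$, then $M$ realizes $f$.
\end{lemma}

At type $P_0$ put $\id=\star$ and $M\circ N=p\,N\,M$. At the higher types
$P_i$ put $\id=\lambda a.a$ and $M\circ N=\lambda a.M(N\,a)$. Let
$G^{(0)}=\id$ and $G^{(m+1)}=G\circ G^{(m)}$. If $M,N:P$ realize increasing
functions $f,g$, then $M\circ N$ realizes $f\circ g$.

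\begin{definition}[index]
A term of type $P_0$ has \emph{index} $\delta$ if it realizes $F_\delta$.
A term $G:P_{i+1}$ has index $\delta$ if $G\,N$ has index
$\alpha+\omega^\delta$ whenever $N:P_i$ has an index $\alpha$ that is a
multiple of $\omega^\delta$, possibly $0$.
\end{definition}

By Lemma~\ref{lem:exp} and induction on $i$, indices are preserved under
$\beta$-expansion. The term $\tick=(\lambda a.a)\,\star$ has index $0$. Say
that $J$ \emph{iterates} $G$ if $J\to_\beta^*\iota(\theta)\vec R$, where
$(q\theta)\vec R\to_\beta^*G^{(x+1)}$ for all $x$ and all $q$ of age $x$.

\begin{lemma}\label{lem:iter}
If $G:P_i$ has index $\delta$ and $J$ iterates $G$, then $J$ has index
$\delta+1$.
\end{lemma}
\begin{proof}
Unfolding the definition of index, we must consider arguments
$\vec N=N_{i-1},\dots,N_0$ with indices $\alpha_{i-1},\dots,\alpha_0$. Here
$\delta_i=\delta+1$, each $\alpha_l$ is a multiple of
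$\omega^{\delta_{l+1}}$, and $\delta_l=\alpha_l+\omega^{\delta_{l+1}}$. We
must show that $J\vec N$ realizes $F_{\delta_0}$.

If $i=0$, then $G^{(x+1)}$ realizes $f_x=F_\delta^{x+1}$. If $i>0$, then
$G^{(x+1)}N_{i-1}$ has index
$\alpha_{i-1}+\omega^\delta(x+1)=\delta_{i-1}[x]$. Supplying the remaining
arguments in turn shows that $G^{(x+1)}\vec N$ realizes
$f_x=F_{\delta_0[x]}$. In both cases $f_x(x)=F_{\delta_0}(x)$.

A run of $\iota(\theta)\vec R\vec N$ from time $x$ idles until some time
$x'\ge x$, and then continues as a run of $(q\theta)\vec R\vec N$, where
$q$ has age $x'$. By Lemma~\ref{lem:exp} it ends no earlier than
$f_{x'}(x')=F_{\delta_0}(x')\ge F_{\delta_0}(x)$. The same lemma transfers
this bound to $J\vec N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $h\ge1$ and $m=\Tow(h)$. Let $W=\bar2\,\bar2\cdots\bar2$ consist of $h$
Church numerals. At each type $P_{i+2}$ it $\beta$-reduces to the numeral
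$\bar m$. The term $Y=W(\lambda a.\tick\circ a)\,\star$ reduces to
$\tick^{(m)}$, and so realizes $x\mapsto x+m$. Note also that
\[
\up(G)=\clock(\lambda a.G\circ a,\ G^{(1)})
\]
iterates $G$. In each case below we define a term $I_1:P_k$ and put
$I_{l+1}=\up(I_l)$.

\emph{Case $k=0$.} Let
$I_1=\clock(\lambda a.(a\circ a)\circ(a\circ a),\ \tick\circ\tick)$. On a
trail of age $x$ it yields $2\cdot4^x\ge F_2(x)$ copies of $\tick$, so it
has index $2$. By Lemma~\ref{lem:iter}, $I_j$ has index $j+1$. Hence
$X=W(\lambda a.I_j\circ a)\,\star$ realizes $F_{j+1}^m$.

\emph{Case $k\ge1$.} Define $J_i:P_{i+1}$, for $0\le i<k$, by
\[
J_{k-1}=\clock(\lambda a\,g.\,g\circ(a\,g),\ \lambda g.g^{(1)}),\qquad
J_i=\lambda g.J_{i+1}\,(\lambda a.g\circ a)\,\id\quad(i<k-1).
\]
Then $J_iG$ iterates $G$ for every $G:P_i$. This is direct for $i=k-1$. It
follows for smaller $i$ by downward induction, because
$(\lambda a.G\circ a)^{(x)}\,\id\to_\beta^*G^{(x)}$. By
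Lemma~\ref{lem:iter}, every $J_i$ has index $0$. Taking $I_1=J_{k-1}$, the
same lemma shows that $I_j$ has index $j-1$. Let
\[
X=W\,I_j\,J_{k-2}\cdots J_0\,\tick.
\]
The $k$ arguments after $I_j$ all have index $0$. Applying $W\,I_j$ to the
first gives index $\omega^{j-1}m$, and each further argument turns an index
$\delta$ into $\omega^\delta$. So $X$ has index
$\omega_{k-1}(\omega^{j-1}m)=\gamma(k,j)[m-1]$.

In both cases every run of $X\circ Y$ ends no earlier than
$F_{\gamma(k,j)}(m-1)$. To obtain a small program, write each $J_i$ and
$I_l$ only once, binding it to an audited variable by
$\tlet(u:=\bang(\cdots),\dots)$, and enclose the result in a bang. With
reflexive trails, this is a well-typed term of size $O(k+j+h)$. Its code
has exactly $j$ inspections, all of type $P_k$.

Normal-order evaluation first contracts these $\tlet$s and then evaluates
$X\circ Y$. It terminates by the upper bound, so the second phase is a run
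whose final time is the total number of steps. For $C$ large enough, take
$h=\lfloor n/C\rfloor+1$ and use $\Tow(h)-1\ge\Tow(h-1)$.
\end{proof}

\subsection{Consequences}

Let $L_k(n)=\sup_jL_{k,j}(n)$ and $L(n)=\sup_kL_k(n)$.

\begin{corollary}\label{cor:all}
There is an absolute constant $C$ such that
\begin{align*}
F_{\omega_{k+1}}(\lfloor n/C\rfloor)\le L_k(n)&\le F_{\omega_{k+1}}(Cn)
  &&(n\ge C(k+1)),\\
F_{\varepsilon_0}(\lfloor n/C\rfloor)\le L(n)&\le F_{\varepsilon_0}(Cn)
  &&(n\ge C).
\end{align*}
The last lower bound is attained by terms with one inspection.
\end{corollary}
\begin{proof}
For the lower bounds use
$F_{\omega_{k+1}}(x)\le F_{\gamma(k,x+1)}(x)$ and
$F_{\varepsilon_0}(x)=F_{\gamma(x+1,1)}(x)$. For the upper bounds, the code
of a term of size $n$ has $j=O(n)$ inspections, each of level $O(n)$. Put
$\gamma=\gamma(k,j)$ and take $x=O(n)$ large enough. By~\eqref{eq:mono},
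\[
F_\gamma(\Tow(x))\le F_\gamma(F_\gamma(x))\le F_{\gamma+1}(x)
\le F_{\omega_{k+1}}(x),
\]
and the last value is at most $F_{\varepsilon_0}(x)$ when $k\le x$.
\end{proof}

\begin{corollary}\label{cor:pa}
Peano arithmetic does not prove that normal-order evaluation terminates on
all well-typed terms with one inspection. The theory
$\mathrm{I}\Sigma_{k+1}$ does not prove that it terminates on all of
$\bigcup_j\cA_{k,j}$, nor that it terminates on all of $\cA_{k+1,1}$.
\end{corollary}
\begin{proof}
Every provably total recursive function of Peano arithmetic is eventually
strictly smaller than $F_{\varepsilon_0}$. The same holds for
$\mathrm{I}\Sigma_{k+1}$ and $F_{\omega_{k+1}}$~\cite[Chapter~4]{SW}. In
each of the three classes we have constructed a primitive recursive
sequence of terms whose $x$-th member takes at least $F_{\varepsilon_0}(x)$
steps, respectively $F_{\omega_{k+1}}(x)$ steps. A termination proof would
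make that number of steps a provably total function of $x$.
\end{proof}

Ricciotti and Cheney also prove strong normalization for \hs, where
inspections choose their trails freely and the types contain no codes. Our
method covers this calculus too.

\begin{proposition}
The calculus \hs{} is strongly normalizing. Moreover, a reduction from a
term of size $n$ whose $i$-th step uses a trail with at most
$(O(n))^{2^i}$ nodes has length at most $F_{\varepsilon_0}(O(n))$.
\end{proposition}
\begin{proof}
Translate $\Box A$ as $A$, $\bang M$ as $M$, and $\tlet(u:=M,N)$ as
$(\lambda u.N)M$. Translate $\iota(\theta)$ as
$c\,\theta(\psi_1)\cdots\theta(\psi_m)$, where the constant $c$ has the
instances $\lambda\vec y.\,q\{\vec y/\vec\psi\}$ for all $q$. This choice
system has one stratum, and its other two bounds are $O(n)$. Each step is
simulated by at least one step, using an instance of size $O(|q|)$ in the
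case of an inspection. Theorem~\ref{thm:choice} excludes infinite
reductions. The numerical bound follows from Lemma~\ref{lem:length}, as in
Theorem~\ref{thm:main} and Corollary~\ref{cor:all}.
\end{proof}

\section{Related work}\label{sec:rel}

The closest result is the normalization theorem of Ricciotti and
Cheney~\cite{RC}, from which we take the idea of letting inspections choose
their trails. Aschieri and Zorzi~\cite{AZ} use nondeterministic iteration
in a similar way to prove normalization of G\"odel's System~T. The recent
justification logic of Ghilezan and Padhiar~\cite{GP} also has a
normalization theorem, but its calculus has no trail inspection.

Exact bounds are known for the simply typed lambda calculus, by
Beckmann~\cite{Bec}, and for System~T and its fragments, by Beckmann and
Weiermann~\cite{BW} and by Wilken and Weiermann~\cite{WW}. Our weighted
derivations adapt the expanded head reduction trees of~\cite{Bec,BW}, and
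Lemma~\ref{lem:cut} follows their pattern of substitution, appending and
cut elimination. The use of infinite terms goes back to Tait~\cite{Tait}.
The bounds for System~T do not apply directly here, because the number of
iterations of an inspection depends on when it is contracted, and not on
any of its arguments. The additional ingredients are the weights that track
this dependence, the treatment of strata, and the use of codes to close the
branches.

Controlling descending sequences by norms is due to Buchholz, Cichon and
Weiermann~\cite{BCW}, and Lemma~\ref{lem:length} is a variant of the length
function theorem in~\cite{Schmitz}. The lower bound uses the classical
definition of $F_\alpha$ by iteration functionals of higher type
(see~\cite{SW}), with elapsed time in place of the numerical argument. Time
plays the same role in the hydra game of Kirby and Paris~\cite{KP}.
Counting inspections is analogous to counting nested uses of an induction
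rule, as studied by Beklemishev~\cite{Bek}.

\section{Conclusions}

We have determined the worst-case length of reductions in \hc, and in each
fragment given by the number and level of its inspections, up to an
absolute constant factor in the size of the term. The ordinal depends on
these two parameters alone. The higher-order structure of the rest of the
program contributes only a tower of exponentials to the argument, and
audited types count as base types whatever they contain.

Our lower bounds use normal order. We have not determined the worst case
under call-by-value evaluation, or treated polymorphic extensions of the
calculus. Unlike the proof in~\cite{RC}, ours has not been mechanized.

\appendix

\section{Full definition of elaboration}\label{app:elab}

Fix $k$. The \emph{shape} of a type of \hc{} is obtained by replacing its
atoms and audited types by $o$. An \emph{environment} $e$ assigns refined
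types to variables, and also labels to audited variables. Let $e^-$ be $e$
without its simple variables.

We define two operations by simultaneous structural recursion on raw
syntax. The first is total, and sends a type $A$ to a refined type $[A]_e$
of the same shape. The second is partial, and \emph{elaborates} a code to a
labelled term with a refined type. For types,
\begin{gather*}
[P]_e=0_o,\qquad[A\imp B]_e=[A]_e\imp[B]_e,\\
[\AU{s}A]_e=
\begin{cases}
\Box^{S^\flat}\sigma&\text{if $s$ elaborates in $e^-$ to $S:\sigma$ and
  $\sigma\le[A]_e$,}\\
0_o&\text{otherwise.}
\end{cases}
\end{gather*}
Codes elaborate in $e$ as follows. Elaboration fails when no clause
applies.
\begin{itemize}
\item A variable receives its type and label from $e$.
\item For $\lambda a^A.s$, let $\sigma=[A]_e$. If $s$ elaborates in
  $e,a:\sigma$ to $S:\tau$, the result is
  $\lambda a^\sigma.S:\sigma\imp\tau$.
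\item For $s\,s'$, elaborate both parts to $S:\tau_1$ and $S':\tau_2$. The
  result is $S\,S'$. Its type is $\tau$ if $\tau_1=\sigma\imp\tau$ and
  $\tau_2\le\sigma$. Its type is $0_{\kappa'}$ if
  $\tau_1=0_{\kappa\imp\kappa'}$ and $\tau_2^\flat=\kappa$.
\item If $s$ elaborates in $e^-$ to $S:\sigma$, then $\bang s$ elaborates
  to $\bang^{S^\flat}S:\Box^{S^\flat}\sigma$.
\item For $\tlet(u^A:=s,s')$, first elaborate $s$ to $S$. If its type is
  $\Box^\ell\sigma$, elaborate $s'$ in $e,u^\ell::\sigma$ to $S':\tau$, and
  return $\tlet(u^\ell:=S,S'):\tau$. If its type is $0_o$, do the same with
  $\ell=\star_\kappa$ and $\sigma=0_\kappa$, where $\kappa$ is the shape of
  $A$, but return the type $0_{\tau^\flat}$.
\item For $\iota(\theta)$, elaborate each $\theta(\psi)$ in $e^-$ to
  $\theta'(\psi):\tau_\psi$, and let $\eta(\psi)=\theta'(\psi)^\flat$. The
  result is $\iota^\eta(\theta'):\tau$, where $\tau$ is the least type with
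  $\lv(\tau^\flat)\le k$ and $\tau_\psi\le\cT^\tau(\psi)$ for all $\psi$.
\end{itemize}
In the last clause there is a least solution whenever there is a solution.
If some branch of positive arity has a type $\sigma\imp\sigma'$, then
$\tau=\sigma$ is forced. Otherwise those branches constrain only the shape
of $\tau$. The types of the nullary branches lie below any solution, so
they form a chain, and the largest of them is the least solution.

\section{Proofs}\label{app:proofs}

\subsubsection*{Proof of Lemma~\ref{lem:cut}}

Each part is by induction on the derivation.

(1) If $t$ is one of the variables $y_i$, use $v\le_xwv$. Other variables
are unchanged. In the remaining cases, apply the same rule to the
substituted premises, using
\[
1+\textstyle\sum_iw_iv\le_x(1+\sum_iw_i)v\le_xwv.
\]
The side condition of (app) is preserved: if the function part is headed by
$y_i$, then its level is at most $\lv(y_i)\le\rho$. In (ch) the instances
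are closed, so substitution does not change them, and the hypotheses on the
$s_i$ remain valid when $x$ increases.

(2) If the last rule is (var) or (app), then $t$ is headed by a variable or
has level at most $\rho$. Rule (app) gives $t\,y$ the weight
$w+2\le_x3w$. If the last rule is (abs), with $t=\lambda z.t'$, rename $z$
to $y$ in the premise and apply ($\beta$), obtaining the weight $w_1+2$. If
it is ($\beta$), append $y$ to the first premise, obtaining $1+3w_1+w_2$.
If it is (ch), append $y$ to the premises for the instances and add the
premise $x\vdash^1_\rho y$, obtaining $2+3w_0+\sum_{i\ge1}w_i$. Each of
these weights is at most $3w$ in $\le_x$.

(3) Suppose that the last rule is (app), with conclusion $t\,s$ and
$\lv(t)=\rho+1$. Then $\lv(s)\le\rho$. The induction hypothesis and (2)
give $t\,y$ the weight $3\cdot3^{w_1}$ at rank $\rho$. Substituting $s$ for
$y$ by (1) gives $t\,s$ the weight $3^{1+w_1+w_2}\le_x3^w$. In every other
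case the same rule is available at rank $\rho$. It applies because
$1+\sum_i3^{w_i}\le_x3\prod_i3^{w_i}=3^{1+\sum_iw_i}$, each factor being at
least~$3$.\qed

\subsubsection*{Proof of Lemma~\ref{lem:desc}}

We use induction on the ordinal component of $w$, for all $x$ at once.
Every premise has a smaller ordinal component. The induction hypothesis can
therefore be applied repeatedly to a premise, and shows that any number of
$\to_x$ steps preserves its judgment. Consider the last rule.

Rule (var) admits no step, and (abs) is immediate. In (app) we have
$\rho=0$, so the function part is headed by a variable. The step then takes
place in one of the premises, decreases its weight, and preserves the side
condition.

In ($\beta$), the term is $(\lambda y.t)\,s\,\vec r$. Contracting the head
redex gives the first premise. A step in $t$ or in $\vec r$ induces one
step in the first premise, and decreases $w_1$. A step in $s$ decreases
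$w_2$ and induces zero or more steps in the first premise, which keeps the
weight $w_1$.

In (ch), the term is $c\,\vec r$. If $c\to t$, then $|t|\le x$, and the
corresponding premise is $x\vdash_0^{w_0}t\,\vec r$, as required. A step in
$r_i$ decreases $w_i$. For each instance $t$ it also induces a
$\to_{\max(x,|t|)}$ step in $t\,\vec r$, so all those premises keep the
common weight $w_0$.

Whenever the weight of a premise has decreased, reapplying the rule gives a
weight $w'<_xw$, because the natural sum is strictly monotone.\qed

\subsubsection*{Proof of Lemma~\ref{lem:length}}

Write $\alpha_i=\omega\alpha_i'+m_i$ with $m_i$ finite, and divide the
sequence into maximal blocks on which $\alpha'_i$ is constant. Let the
blocks start at $0=i_0<\dots<i_r$, and put $i_{r+1}=L+1$ and $b=a+1$. Block
$l$ has at most $m_{i_l}+1\le F_2^a(n+i_l)+1$ elements. Since
$F_2(y)\ge2y+1$, we get $n+i_{l+1}\le F_2^b(n+i_l)$. Hence
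\[
n+i_l\le F_2^{bl}(n)\quad(l\le r+1),\qquad
\nm{\alpha_{i_l}}\le z_l:=F_2^{bl+a}(n)\quad(l\le r).
\]
Put $\beta_l=\omega^2b\cdot\alpha'_{i_l}$ and $y_l=F_2^{b(l+3)}(n)$. The
coefficients of $\beta_l$ and of $\beta_l+\omega^2b$ are at most
\[
b(z_l+2)\le F_2^{b+1}(z_l)=y_{l-1}.
\]
For $l\ge1$ we have $\alpha'_{i_l}<\alpha'_{i_{l-1}}$, and so
$\beta_l+\omega^2b\le\beta_{l-1}$. By~\eqref{eq:mono},
\[
H_{\beta_l}(y_l)=H_{\beta_l+\omega^2b}(y_{l-1})
\le H_{\beta_{l-1}}(y_{l-1}).
\]
Either $\beta_0=0$, or $\beta_0$ has the same leading exponent as
$\omega^2\alpha_0'\le\omega\alpha_0$. In both cases
$\beta_0<\omega^\gamma$. Using~\eqref{eq:mono} once more,
\[
L\le F_2^{b(r+1)}(n)\le y_r\le H_{\beta_r}(y_r)\le H_{\beta_0}(y_0)
\le F_\gamma(y_0),
\]
and $y_0=F_2^{3a+3}(n)$.\qed

\subsubsection*{Proof of Lemma~\ref{lem:sim}}

We first check that typing is preserved. The supertypes of
$\sigma\imp\tau$ have the form $\sigma\imp\tau'$, and $\Box^\ell\sigma$ has
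no proper supertype. So an abstraction has only function types, with its
declared domain. A bang $\bang^\ell R$ has only types $\Box^\ell\sigma$
with $R:\sigma$. In particular, a $\tlet$-redex is never typed by the rule
for $0_o$, and its two labels agree. Substitution for either kind of
variable preserves typing, by induction on derivations. Also $q\theta$ has
the result type of $\iota^\eta(\theta)$, by induction on $q$. Subject
reduction follows.

Now suppose that the step is at the root. For a $\beta$-step,
$(N[R/a])^\flat=N^\flat[R^\flat/a]$, because labels are closed. Bangs and
inspections have no free simple variables, so they are copied unchanged and
remain coherent.

For $\tlet(u^\ell:=\bang^\ell R,N)$, coherence gives $\ell\to_x^*R^\flat$.
Hence $N'^\flat\to_x^*(N'[R/u])^\flat$ for every subterm $N'$ of $N$.
Taking $N'=N$ gives the simulation, after one step that discards the
argument of $\keep{N^\flat}{\cdot}$. Taking $N'$ to be the body of a bang,
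or a branch, shows that coherence is preserved.

For an inspection, coherence and the assumption $|q\eta|\le x$ give
\[
\keep{c_\eta}{\theta^\flat}\to_x^+c_\eta\to_xq\eta\to_x^*(q\theta)^\flat.
\]
The bangs and inspections of $q\theta$ are copies of those in $\theta$.

Finally, flattening keeps the flattening of every immediate subterm. A step
in a context is therefore also simulated by at least one step. The
enclosing bangs and inspections remain coherent, by transitivity of
$\to_x^*$.\qed

\subsubsection*{Proof of Lemma~\ref{lem:elab}}

By construction, a successful elaboration is typable at the type returned
and has the same erasure as its input. It is coherent because each label on
a bang or inspection equals the corresponding flattening. These labels are
closed, because they are computed in $e^-$. Extending an environment with
fresh variables does not affect the result, and $[A]_e$ depends only on
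$e^-$.

\emph{Substitution.} Suppose that $r$ elaborates in $e^-$ to $R:\sigma$,
and let $e'=e,u^{R^\flat}::\sigma$. We claim that
\begin{equation}\label{eq:subst}
[B[r/u]]_e=[B]_{e'}
\end{equation}
for every type $B$. We claim also that, for every code $s'$, the
elaborations of $s'[r/u]$ in $e$ and of $s'$ in $e'$ either both fail, or
have the same type and the same flattening. The proof is by simultaneous
induction on $B$ and $s'$. For $s'=u$, both sides have type $\sigma$ and
flattening $R^\flat$. In every other clause, success, the type and the
flattening depend only on the types and flattenings of the parts, and on
shapes, which substitution preserves.

\emph{Success.} Suppose that $\Delta;\Gamma\vdash s:A$ is derived using
inspections of level at most $k$. Suppose also that $e$ gives each variable
declared with type $B$ a type below $[B]_e$. We show by induction on the
derivation that $s$ elaborates with a type below $[A]_e$.
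\begin{itemize}
\item Variables and abstractions are immediate.
\item In an application, the function has a type below $[A]_e\imp[B]_e$.
  This type is either $0_{\kappa\imp\kappa'}$, or $[A]_e\imp\tau$ with
  $\tau\le[B]_e$. In both cases the clause applies and returns a type below
  $[B]_e$.
\item For $\bang s$, the body elaborates to $S:\sigma$ with
  $\sigma\le[A]_e$. The type $\Box^{S^\flat}\sigma$ returned is then
  exactly $[\AU{s}A]_e$.
\item For an inspection of type $B$, the type $[B]_e$ is a solution of the
  constraints. The least solution exists and lies below it.
\item For $\tlet(u^A:=s,s')$ with $s:\AU{r}A$ and $s':B$, the type found
  for $s$ lies below $[\AU{r}A]_e$. If it is $0_o$, then $u$ receives a
  type below $[A]_e$, so $s'$ elaborates. The type returned is the least
  one of the shape of $B[r/u]$. Otherwise the type found is
  $\Box^{R^\flat}\sigma$, where $r$ elaborates in $e^-$ to $R:\sigma$ and
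  $\sigma\le[A]_e$. Then $s'$ elaborates in $e'$ with a type below
  $[B]_{e'}$, which equals $[B[r/u]]_e$ by~\eqref{eq:subst}.
\end{itemize}
The code in the statement is well typed by Lemma~\ref{lem:basic}. We obtain
$S$ by elaborating it in the environment that gives each free variable of
shape $\kappa$ the type $0_\kappa$ and, if it is audited, the label
$\star_\kappa$.

\emph{Bounds.} The recursion visits each of the $O(n)$ occurrences of a
code constructor at most once, including those in annotations. It therefore
creates at most $j$ constants, and at most $O(n)$. The instances of
$c_\eta$ contain only constants created earlier, so the order of creation
defines the strata. Each constant has level at most $k$, by the clause for
inspections.

Each flattening is built from at most eleven earlier ones, or is a copy of
an earlier one, with a bounded number of extra nodes. All flattenings, and
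so all labels, thus have size $2^{O(n)}$. Every shape that occurs is built
from shapes of types of height at most $n$, and each clause raises the
maximum level by at most a constant. Hence all subterms of flattenings,
labels and instances have level at most some $d=O(n)$. We choose $d$ to
bound the number of constants as well.\qed

\subsubsection*{Proof of Lemma~\ref{lem:exp}}

Let $\Rightarrow$ be parallel $\beta$-reduction~\cite{Tak}, acting also
inside branches. It is enough to show that $M\Rightarrow M'$ and
$(M,x)\Downarrow y$ imply $(M',x)\Downarrow y$. We use induction on the
run.

The clauses for $\star$, for $p$ and for idling are immediate. If
$M=\iota(\theta)\vec R$, then $M'=\iota(\theta')\vec R'$ and
$(q\theta)\vec R\Rightarrow(q\theta')\vec R'$, so the same trail can be
used. If $M=(\lambda a.N)R\vec R$, then $M'$ is either
$(\lambda a.N')R'\vec R'$ or $N'[R'/a]\vec R'$. In both cases
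$N[R/a]\vec R\Rightarrow N'[R'/a]\vec R'$, and the induction hypothesis
gives $(N'[R'/a]\vec R',x+1)\Downarrow y$. We conclude by a head step in
the first case, and by idling in the second.\qed

\end{document}
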